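\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short proof of the classification of birational projections of a sandwiched singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberich-Carrami\~nana and Fern\'andez-S\'anchez described the equisingularity types of the complete ideals whose blowing-up contains a given sandwiched surface singularity. We deduce both combinatorial steps of their description from one elementary lemma, proved by erasing a vertex from a sequence of trees. We also make some necessary corrections to the statements.
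\end{abstract}

\section*{Introduction}

The singular points that appear when a complete ideal is blown up at a smooth point of a surface are called sandwiched. A given sandwiched singularity $\OO$ appears in this way for infinitely many equisingularity types of ideals. Each type is recorded by the Enriques diagram of the base points, with the dicritical points marked; the positive exponents of the simple factors can be chosen at will, since they do not affect the blowing-up. The problem is to list these marked diagrams.

Spivakovsky \cite{Sp} showed that there is always one whose dicritical vertices are free and extremal, and M\"ohring \cite{Mo} found others, mainly for cyclic quotient and minimal singularities. The general answer is due to Alberich-Carrami\~nana and Fern\'andez-S\'anchez \cite{AF}, and has two steps. First, the proximity relations that can occur on the resolution graph, called \emph{contractions}, are generated by adding one end of the graph at a time (\cite{AF}, Theorem 3.2). Then each contraction is enlarged to finitely many \emph{extensions}, and the diagrams for $\OO$ are recognized by the way they contain an extension (\cite{AF}, Theorem 4.2). Their proof, the only one we know, analyses the proximities along chains of the dual graph, passes through Spivakovsky's special ideals, and checks the axioms of an Enriques diagram case by case.

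We keep their notions and their induction on ends, but we work with the sequence of dual trees produced by the successive blowing-ups. Valences never decrease along this sequence. So an end of the last tree never had more than one edge, and can be erased from all the trees at once. This observation, Lemma \ref{ends}, replaces the arguments just listed. Applied to ends outside the resolution graph, it shows that contractions are Enriques diagrams and produces the extensions. Applied to ends of the resolution graph, it produces the contractions.

The sequences of trees are the sequences of elementary modifications of \cite{Sp} (see also \cite{FJ}, \S 6.1), and they occur in one step of \cite{AF}, Lemma 3.1. Our lemma is a close relative of the deletion and insertion of a vertex in the elimination trees of a chordal graph, used by Cardinal, Merino and M\"utze \cite{CMM}. The passage from graphs to analytic types is the plumbing argument of \cite{Sp} and \cite{AF} (see also \cite{FFR}, \S 7); it is not new, and we write it out for completeness. For the different question of deciding which graphs are sandwiched, see the lattice criterion of Beke and Plamenevskaya \cite{BP}.

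The two theorems are not correct exactly as printed in the arXiv version of \cite{AF}, to which all our references apply. The first has a misprint and omits a boundary case. The second needs a larger family of extensions and further conditions on the marks. We prove the corrected statements for every sandwiched singularity, and Examples \ref{ex1} and \ref{ex2} show that the changes are needed.

Section 1 collects the standard facts we use. Section 2 reduces the problem to one about graphs. Section 3 contains the lemma and the list of contractions, and Section 4 completes the classification.

\section{Preliminaries}

\subsection{Clusters, complete ideals and their blowing-ups}

Let $(R,\m)$ be the local ring of a smooth complex surface at a point $O$. Clusters, complete $\m$-primary ideals and the analytic types of the singularities of their blowing-ups depend only on the completion of $R$, so we may take $R=\mathbb{C}\{x,y\}$.

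A \emph{cluster} with origin $O$ is a finite non-empty set $K$ of points equal or infinitely near to $O$ which contains the predecessors of each of its points. We write $q\le p$ if $p$ is equal or infinitely near to $q$; the predecessors of a point are totally ordered. We write $p\to q$, and call $p$ \emph{proximate} to $q$, if $p$ lies on the exceptional curve $E_q$ of $q$ or on a strict transform of it. Proximity generates the order. Let $S_K$ be the surface obtained by blowing up all the points of $K$.

A complete $\m$-primary ideal $I$ has a cluster $K$ of base points. Its simple factors correspond to the points of a subset $K_+\subset K$, called \emph{dicritical}. We use two classical facts (\cite{Ca}, \S 8.4; \cite{Li}; \cite{Sp}, \S II.1).
\begin{itemize}
\item[(Z1)] A cluster $K$ and a subset $K_+$ come from a complete $\m$-primary ideal if and only if $K_+$ contains all the maximal points of $K$.
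\item[(Z2)] The surface $X=Bl_I(R)$ is normal, its minimal resolution is $S_K\to X$, and the curves contracted by this map are the $E_p$ with $p\notin K_+$.
\end{itemize}

\subsection{Enriques diagrams and their histories}

An \emph{Enriques diagram} is a finite set $D$ with a relation $\to$, isomorphic to a cluster with its proximity. (For the equivalent axioms, see \cite{Ca}, \S 3.9.) Its least vertex is the \emph{root}, and its maximal vertices are \emph{extremal}. A vertex proximate only to $q$ is a \emph{free successor} of $q$. The \emph{dual tree} $\G_D$ has vertex set $D$; two vertices $p,q$ are adjacent if $E_p$ and $E_q$ meet on $S_K$, and $p$ has weight $\omega_D(p)=-E_p^2$. An \emph{end} of a tree is a vertex of valence one.

Blow up the points of a cluster one at a time. Each centre after the first is either a smooth point or a node of the exceptional curve. Thus the unweighted dual trees form a sequence $T_1,\dots,T_n$, where $T_1$ is a single vertex and each later tree acquires a new vertex $p$ by one of two \emph{moves}:
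\begin{itemize}
\item $p$ is \emph{attached} as an end to a vertex $q$, and then $p\to q$;
\item $p$ \emph{subdivides} an edge $qq'$, and then $p\to q$ and $p\to q'$.
\end{itemize}
There are no other proximities. We call any such sequence of trees a \emph{history}. Every move can be realized by a blowing-up, so \emph{the Enriques diagrams are exactly the relations defined by histories}, and the last tree of a history of $D$ is $\G_D$.

The following properties are standard (\cite{Ca}, Chapter 3 and \S 4.4).
\begin{itemize}
\item[(P1)] $\omega_D(p)=1+\#\{x\in D: x\to p\}$.
\item[(P2)] Two vertices are adjacent if and only if one is proximate to the other and no vertex is proximate to both.
\item[(P3)] If $x\to p$ and $p<y\le x$, then $y\to p$.
\end{itemize}
Indeed, each centre on $E_p$ lowers $E_p^2$ by one; an edge lasts until it is subdivided; and the image of a point of a strict transform of $E_p$ lies on the earlier transforms of $E_p$.

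A \emph{subdiagram} of $D$ is a subset which has a least vertex and contains every vertex lying between two of its vertices in the order of $D$. It corresponds to a cluster whose origin is that least vertex, so it is an Enriques diagram for the restricted proximity.

\section{Recognizing the Enriques diagrams of a singularity}

Fix a sandwiched singularity $\OO$, and let $\G_{\OO}$ be the weighted dual graph of its minimal resolution. It is a tree with all weights at least $2$.

A \emph{marked} Enriques diagram $\D$ is an Enriques diagram $D$ with a mark $+$ or $0$ on each vertex. A complete ideal $I$ defines one, with $+$ on the dicritical points. We say that $\D$ is an \emph{Enriques diagram for $\OO$ at} $C\subset D$ if it is defined by an ideal $I$ such that the $E_p$, $p\in C$, are the curves lying over a point of $Bl_I(R)$ analytically isomorphic to $\OO$. The following criterion is essentially \cite{AF}, Proposition 2.1.

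\begin{pro}\label{real}
$\D$ is an Enriques diagram for $\OO$ at $C$ if and only if
\begin{itemize}
\item[(a)] $C$ spans a weighted subgraph of $\G_D$ isomorphic to $\G_{\OO}$;
\item[(b)] the vertices of $C$ are marked $0$, while their neighbours outside $C$ and the extremal vertices of $D$ are marked $+$.
\end{itemize}
\end{pro}

\begin{proof}
The conditions are necessary by (Z1) and (Z2). Assume that they hold. Start with the minimal resolution of $\OO$ and its exceptional curve $Z_0$. We add one smooth rational curve for each vertex of $D\setminus C$, keeping the configuration connected, until its weighted dual graph is $\G_D$.

Let $Z\subset M$ be the configuration and the surface obtained so far. To add a curve of weight $w$, take the zero section $L$ in the total space $N$ of the line bundle of degree $-w$ on $\mathbb{P}^1$. Choose a chart of $M$ centred on the required component of $Z$, in which $Z=\{y=0\}$, and a chart of $N$ in which $L=\{x=0\}$, both containing the closed unit bidisc. Remove $\{|x|\le1,\,|y|=1\}$ from $M$ and $\{|x|=1,\,|y|\le1\}$ from $N$, and identify the two open unit bidiscs. The result is Hausdorff, because each boundary point of the bidisc has been removed from at least one piece. It is a smooth surface containing neighbourhoods of $Z$ and of $L$, and these curves meet once, transversally.

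When the configuration is complete, follow a history of $D$ backwards. At each stage the last vertex represents a smooth rational curve of self-intersection $-1$. By Castelnuovo's criterion (\cite{BHPV}, Chapter III) it can be blown down to a smooth point, and this undoes the last move. We finish at a smooth germ, which we identify with that of $R$, and the centres form a cluster with diagram $D$. By (Z1) there is an ideal $I$ with these base points and with marked diagram $\D$. By (Z2) and (b), $Z_0$ is the whole fibre over a normal point of $Bl_I(R)$. The analytic local ring of this point and that of $\OO$ are both the ring of germs of holomorphic functions along $Z_0$, so they are isomorphic.
\end{proof}

\section{The contractions of a resolution graph}

A \emph{free path} in an Enriques diagram $D'$ is a sequence $q_0,\dots,q_r$, with $r\ge0$, in which $q_i$ is a free successor of $q_{i-1}$ for $1\le i\le r$. Nothing is required of $q_0$. To \emph{insert} a new vertex $v$ along this path is to add the proximities $q_i\to v$ for $1\le i\le r$, together with one of the following:
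\begin{itemize}
\item $v\to q_0$ (\emph{ordinary} insertion);
\item $q_0\to v$, allowed only if $q_0$ is the root of $D'$ (\emph{root} insertion).
\end{itemize}
The proximities between old vertices do not change. Weights play no part in the next lemma, on which everything else rests.

\begin{lem}\label{ends}
Let $v$ be an end of a tree $T$ and let $u$ be its neighbour. The Enriques diagrams with dual tree $T$ are exactly the results of inserting $v$ in an Enriques diagram with dual tree $T-v$, along a free path ending at $u$.
\end{lem}

\begin{proof}
Take a history of a diagram $D$ with dual tree $T$. No move lowers a valence, so $v$ never has more than one edge. Hence its first edge $vq_0$ is created by attaching $v$ to $q_0$ or, if the history starts at $v$, by attaching $q_0$ to $v$ in the first move. The only later moves involving $v$ subdivide its edge: $q_1$ subdivides $vq_0$, then $q_2$ subdivides $vq_1$, and so on up to $q_r=u$, where $r\ge 0$. Erase $v$ from all the trees and omit the move that created $vq_0$; if the history started at $v$, it now starts at $q_0$. What remains is a history ending in $T-v$, in which $q_i$ is attached to $q_{i-1}$ for $1\le i\le r$ and the other moves are unchanged. So $D$ comes from the diagram of this history by inserting $v$ along $q_0,\dots,q_r$.

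Conversely, let $T'_1,\dots,T'_m=T-v$ be a history of a diagram with a free path $q_0,\dots,q_r=u$, and let $q_0$ first appear in $T'_j$. For $k\ge j$, form $T_k$ from $T'_k$ by attaching $v$ to the last $q_i$ present. Then the move attaching $q_i$ to $q_{i-1}$ becomes the subdivision of $vq_{i-1}$, and the other moves are unchanged. Thus
\[
T'_1,\dots,T'_j,T_j,\dots,T_m
\qquad\text{and, if $j=1$,}\qquad
\{v\},T_1,\dots,T_m
\]
are histories ending in $T$. They define the ordinary insertion and the root insertion, respectively.
\end{proof}

Let $\G$ be a tree with weights $\omega$. A \emph{contraction} for $\G$ is the restriction to the vertices of $\G$ of an Enriques diagram $D$ such that $\G$ is a weighted subgraph of $\G_D$. If $\G=\G_{\OO}$, marking with $+$ exactly the vertices outside $\G$ makes $D$ an Enriques diagram for $\OO$, by Proposition \ref{real}: extremal vertices have weight $1$ and so lie outside $\G$. Hence the contractions for $\G_{\OO}$ are precisely the proximity relations that ideals induce on the curves over $\OO$, as in \cite{AF}.

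\begin{cor}\label{sub}
\begin{itemize}
\item[(a)] The restriction $C$ of an Enriques diagram $D$ to a subtree of $\G_D$ is an Enriques diagram having that subtree as its unweighted dual tree. Moreover, $D$ is obtained from $C$ by successive insertions.
\item[(b)] The contractions for $\G$ are the Enriques diagrams $C$ with unweighted dual tree $\G$ and with $\omega_C\le\omega$.
\end{itemize}
\end{cor}

\begin{proof}
A proper subtree misses some end of $\G_D$. Remove that end by Lemma \ref{ends} and repeat; this gives (a). By (a) and (P1), a contraction has the properties in (b). Conversely, given $C$ with these properties, attach $\omega(p)-\omega_C(p)$ free successors to each vertex $p$. The dual tree of the result contains $\G$ with the weights $\omega$.
\end{proof}

We now have the first half of the classification (cf.\ \cite{AF}, Theorem 3.2).

\begin{teo}\label{rules}
Let $v$ be an end of $\G$ with neighbour $u$. The contractions for $\G$ are exactly the diagrams obtained from a contraction $C'$ for $\G-v$ and a free path $q_0,\dots,q_r=u$ in $C'$ by one of these rules:
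\begin{enumerate}
\item the ordinary insertion of $v$, if $r+1\le\omega(v)$ and $\omega_{C'}(q_0)<\omega(q_0)$;
\item the root insertion of $v$, if $r+2\le\omega(v)$ and $q_0$ is the root of $C'$.
\end{enumerate}
\end{teo}

\begin{proof}
By (P1), an ordinary insertion gives $v$ weight $r+1$ and raises the weight of $q_0$ by one, while a root insertion gives $v$ weight $r+2$. No other weight changes. Now apply Lemma \ref{ends} and Corollary \ref{sub}(b).
\end{proof}

Starting at any vertex of $\G_{\OO}$ and adding the others as ends in a fixed order, one obtains all the contractions for $\G_{\OO}$. Each relation on the vertices is obtained only once, because the result of an insertion of $v$ determines $C'$, the path and the rule.

\begin{rem}
The first rule of \cite{AF} is our rule 1 with $r=0$, and the second consists of our two rules with $r\ge1$. The condition printed there as $\omega_{\G_{n-1}}(q_0)<\omega_{\G_n}(q_0)$ never holds, and must be read as $\omega_{C'}(q_0)<\omega(q_0)$. Rule 2 with $r=0$ is omitted there.
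\end{rem}

\begin{exam}\label{ex1}
Let $\G$ be the chain $p-y-z$ with weights $3,2,2$. The contractions for $p-y$ are $y\to p$ and $p\to y$. Inserting $z$ gives three contractions for $\G$:
\[
\{z\to y\to p\},\qquad \{z\to p,\ y\to p,\ y\to z\},\qquad \{p\to y\to z\}.
\]
The last one requires rule 2 with $r=0$.
\end{exam}

\section{Extensions and the equisingularity classes of ideals}

Let $C$ be a contraction for $\G_{\OO}$, write $\omega$ for the weights of $\G_{\OO}$, and put $\lambda_C=\sum_{p\in C}(\omega(p)-\omega_C(p))$. Mark the vertices of $C$ with $0$ and perform the following operation $\lambda_C$ times.
\begin{quote}
In the diagram $D'$ obtained so far, choose a free path $q_0,\dots,q_r$ with $q_0\in C$ and $\omega_{D'}(q_0)<\omega(q_0)$, and make an ordinary insertion along it. Mark the new vertex $+$ if $q_r\in C$, and give it either mark otherwise.
\end{quote}
Any resulting marked diagram $\E$, with underlying diagram $E$, is an \emph{extension} of $C$. Each operation raises the weight of exactly one vertex of $C$ by one and, by Lemma \ref{ends}, adds an end at $q_r$ to the dual tree. Therefore $\G_{\OO}$ is a weighted subgraph of $\G_E$, and its neighbours in $\G_E$ are marked $+$.

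Here is the second half of the classification (cf.\ \cite{AF}, Theorem 4.2).

\begin{teo}\label{final}
A marked Enriques diagram $\D$ is an Enriques diagram for $\OO$ at $C$ if and only if $C$ is a contraction for $\G_{\OO}$ and $\D$ contains, as a marked subdiagram, an extension $\E$ of $C$ such that
\begin{itemize}
\item[(i)] no vertex of $D\setminus E$ is proximate to a vertex of $C$;
\item[(ii)] the extremal vertices of $D$ are marked $+$, and so is any vertex that precedes the root of $C$ and is adjacent in $\G_D$ to a vertex of $C$.
\end{itemize}
\end{teo}

\begin{proof}
If a subdiagram $E\supset C$ satisfies (i), then (P1) and (P2) give:
\begin{itemize}
\item[$(*)$] each vertex of $C$ has the same weight in $\G_E$ as in $\G_D$, and the same neighbours among the vertices of $E$.
\end{itemize}

Suppose that $\D$ is an Enriques diagram for $\OO$ at $C$. By Proposition \ref{real}, $C$ is a contraction and (ii) holds. Let $o$ be the root of $C$, and let $E$ consist of $C$ and all vertices proximate to a vertex of $C$, so that (i) holds. Each $x\in E$ other than $o$ starts a chain $x\to c_1\to\dots\to c_k=o$ with all $c_i\in C$. By (P3), every $y$ with $o<y\le x$ is proximate to some $c_i$. Hence $E$ is a subdiagram.

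By $(*)$ and Corollary \ref{sub}(a), $E$ is obtained from $C$ by insertions. Each inserted vertex is proximate to a vertex of $C$, so its insertion is ordinary and has $q_0\in C$. By $(*)$ the weights on $C$ finish at $\omega$, so there are $\lambda_C$ insertions and each satisfies the required inequality. If $q_r\in C$, the inserted vertex is adjacent to $q_r$ in $\G_E$, hence in $\G_D$, and is marked $+$ by Proposition \ref{real}. Thus $E$, with the marks of $\D$, is an extension of $C$.

For the converse we check the conditions of Proposition \ref{real}. By $(*)$, $C$ spans a copy of $\G_{\OO}$ in $\G_D$, marked $0$, whose neighbours in $E\setminus C$ are marked $+$. Let $x\notin E$ be adjacent to $c\in C$. Then $c\to x$ by (P2) and (i). The subdiagram $E$ contains every vertex between the root of $C$ and $c$, so $x$ precedes that root. By (ii), $x$ and the extremal vertices of $D$ are marked $+$.
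\end{proof}

Theorems \ref{rules} and \ref{final} together describe all the Enriques diagrams for $\OO$. The second part of (ii) is void if $D$ and $C$ have the same root. In general it concerns at most two vertices, since the root of $C$ is proximate to them by (P2) and (P3).

\begin{rem}
The extensions of \cite{AF} are those of ours in which $r\le1$ at every step (operations A and B there), and in which the new vertex is marked $+$ whenever $q_r$ is marked $0$, even if $q_r\notin C$. Condition (ii) is not stated there.

None of our extensions can be left out. An extremal vertex of an extension has weight $1$, so it lies outside $C$; it is then adjacent to a vertex of $C$ by (P2), and is marked $+$. By Theorem \ref{final}, every extension is therefore itself an Enriques diagram for $\OO$ at $C$. It contains no other extension of $C$, since all of them have the same number of vertices.
\end{rem}

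\begin{exam}\label{ex2}
The following diagrams show that these differences matter. In each one, the vertices not said to be marked $+$ are marked $0$.

(a) \emph{Paths with $r\ge2$ are needed.} Take
\[
x\to p,\qquad y\to p,x,\qquad z\to x,y,\qquad t\to z,
\]
and mark $x$ and $t$ with $+$. The dual tree is the chain $p-y-z-x$ with $t$ attached to $z$. This is an Enriques diagram for the singularity with graph $3,2,2$, and its contraction is $z\to y\to p$, with $\lambda_C=2$. An extension contained in it must therefore be the whole diagram. But two vertices of $C$ are proximate to $x$, which is impossible if $x$ is inserted with $r\le1$.

(b) \emph{The mark must be free when $q_r\notin C$.} Take $x_1\to p$, $x_2\to p,x_1$ and $x_3\to p,x_2$, and mark $x_3$ with $+$. The dual tree is $p-x_3-x_2-x_1$, with weights $4,1,2,2$. This is an Enriques diagram at $C=\{p\}$ for the singularity whose graph is one vertex of weight $4$, and $\lambda_C=3$. The vertices must be inserted in the order $x_3,x_2,x_1$. At the last step, both $q_r=x_2$ and the new vertex are marked $0$.

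(c) \emph{Condition \textup{(ii)} is needed.} Take $t\to p\to a$ and mark $t$ with $+$. The subdiagram $\{p,t\}$ is an extension of the contraction $\{p\}$ for the singularity $A_1$, and (i) holds. However, the only singularity of the blowing-up is of type $A_2$. The condition on extremal vertices is forced by (Z1).
\end{exam}

\end{document}
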